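\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Gradient estimates under a Ricci lower bound]
{Optimal local gradient estimates for $p$-harmonic functions and the
$1/H$-flow under a Ricci lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a positive $p$-harmonic function $v$ on a ball $B(x_0,R)$
with $\Ric\ge-(n-1)K^2$ satisfies
$(p-1)|\nabla\log v|(x_0)\le(n-1)K+C(n+p-2)/R$ for all $p>1$, with $C$
an absolute constant. In particular, the estimate of Kotschwar and Ni,
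including its uniformity as $p\to1$, needs no hypothesis on the sectional
curvature. We obtain a stronger bound whose error term decays exponentially
in $KR$, and show that it is optimal for every $n,p,K,R$ up to the value of
one absolute constant. As an application, we derive an interior gradient
estimate for weak solutions of the $1/H$-flow which depends only on a Ricci
lower bound. We also show that in high dimensions the Euclidean constant in
the Cheng--Yau estimate is not valid on manifolds of nonnegative curvature.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of R.~Moser \cite{Mo}, $p$-harmonic functions have been a
standard tool for constructing the weak $1/H$-flow (inverse mean curvature
flow) of Huisken and Ilmanen \cite{HI}. If $v>0$ solves
$\dv(|\nabla v|^{p-2}\nabla v)=0$, then $u\doteqdot-(p-1)\log v$ solves
\begin{equation}\label{eq-u}
\dv\left(|\nabla u|^{p-2}\nabla u\right)=|\nabla u|^p,
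\end{equation}
and at $p=1$ this is the level set equation of the flow,
\begin{equation}\label{imcf}
\dv\left(\frac{\nabla u}{|\nabla u|}\right)=|\nabla u|.
\end{equation}
To pass from one equation to the other, one needs a bound for $|\nabla u|$
that survives as $p\to1$.

Kotschwar and Ni \cite[Theorem 1.1]{KN} proved such a bound on a ball
$B(x_0,R)$ whose \emph{sectional} curvature is at least $-K^2$. They expected
that a lower Ricci bound would be enough \cite[Remark 2.3]{KN}, as it is in
the theorem of Cheng and Yau \cite{CY} for $p=2$. Assuming
$\Ric\ge-(n-1)K^2$, Wang and Zhang \cite{WZ} proved
$|\nabla u|\le C(n,p)(1+KR)/R$ on $B(x_0,R/2)$, but their constant is not
uniform as $p\to1$. Sharp estimates under a Ricci bound were later found for
entire solutions by Sung and Wang \cite{SW}, and for Green kernels and
capacity potentials by Mari, Rigoli and Setti \cite{MRS} (see also
\cite{BMRSX}). These are not interior estimates, and the recent interior
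estimate of Chen and Lien \cite{CL} for \eqref{imcf} still assumes a
sectional curvature bound. For $p=2$, Munteanu \cite{Mun} obtained a local
estimate with leading term $(n-1)K$ and an exponentially small error, with
constants depending on $n$.

Our main result confirms the expectation of \cite{KN} and determines the
dependence on all the parameters. For $c>0$ put
\[
\Psi_c(n,p,K,R)\doteqdot
\frac{(n-1)K}{1-\exp\left(-c\,\frac{n-1}{n+p-2}\,KR\right)},
\]
with the limiting value $(n+p-2)/(cR)$ when $K=0$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let
$(M^n,g)$ be complete, $n\ge2$, $p>1$ and $K\ge0$. Assume that
$\Ric\ge-(n-1)K^2$ on $B(x_0,R)$ and that $v$ is a positive $p$-harmonic
function on this ball. Then $u=-(p-1)\log v$ satisfies
\begin{equation}\label{main-est}
|\nabla u|(x_0)\le\Psi_c(n,p,K,R)\le(n-1)K+\frac{n+p-2}{cR}.
\end{equation}
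\end{theorem}

Applying this on balls of radius $R/2$ gives an estimate of the form proved
in \cite{KN}: for every $t\in(0,1)$,
\[
\sup_{B(x_0,R/2)}|\nabla u|^2\le\frac{(n-1)^2K^2}{1-t}
+\frac{4(n+p-2)^2}{t\,c^2R^2}.
\]
Letting $R\to\infty$ recovers the sharp global bound
$|\nabla u|\le(n-1)K$. Integrating along geodesics gives the Harnack
inequality
\[
\sup_{B(x_0,R/2)}v\le
\exp\left(\frac{(n-1)KR+2(n+p-2)/c}{p-1}\right)\inf_{B(x_0,R/2)}v;
\]
see \cite{PW} for the dependence of the Euclidean Harnack constant on $n$
and $p$. Together with the approximation theorem of \cite{CL},
Theorem \ref{main} also covers the endpoint $p=1$.

\begin{corollary}\label{cor-imcf}
Let $(M^n,g)$ be complete, with $\Ric\ge-(n-1)K^2$ on $B(x_0,R)$. Every weak
solution $u$ of \eqref{imcf} on this ball satisfies, for almost every $x$,
\[
|\nabla u|(x)\le\Psi_c\big(n,1,K,R-d(x_0,x)\big)
\le(n-1)\left(K+\frac{1}{c\,(R-d(x_0,x))}\right).
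\]
\end{corollary}

We do not determine the best value of $c$, and the value given by the proof
is small. Apart from this number, \eqref{main-est} cannot be improved in any
range of the parameters. One might still hope that the exact bound is the one
in the space form. For $p=2$ and $K=0$ this would read
$|\nabla\log v|(x_0)\le n/R$. It is true for $n=2$ by a theorem of G.~Xu
\cite{Xu}, while the sharp estimate in higher dimensions was left open in
\cite{Xu,HXY}. The second part of the next theorem shows that such a
comparison is false.

\begin{theorem}\label{sharp}
\textup{(i)} For all $n\ge2$, $p>1$, $K\ge0$ and $R>0$, there is a positive
$p$-harmonic function on a ball $B(x_0,R)$ in the space form of curvature
$-K^2$ for which $|\nabla u|(x_0)\ge\Psi_5(n,p,K,R)$.

\textup{(ii)} For every sufficiently large $n$, there are a complete metric
on $\R^n$ with nonnegative sectional curvature and a positive harmonic
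function $v$ on a ball $B(x_0,R)$ such that
$R\,|\nabla\log v|(x_0)\ge n+n^{1/3}/20$.
\end{theorem}

The difficulty as $p\to1$ is that the linearization of \eqref{eq-u} loses
ellipticity in the direction of $\nabla u$. The maximum principle requires
the Hessian of a cut-off function, while integral estimates control only the
derivatives of $|\nabla u|$ along the level sets, which is too little for the
Sobolev inequality of $M$. The main new observation is that these tangential
derivatives control the exterior derivative of a form $\chi(|\nabla u|)\,du$,
and that the Bochner inequality controls the divergence of a vector field
which pairs positively with this form. A quantitative version of the
div-curl lemma of Murat and Tartar \cite{Mur} then takes the place of the
Sobolev inequality in a De Giorgi iteration. Since only $1$-forms are
involved, it needs only the Ricci curvature. Velocity averaging plays a
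similar role for kinetic equations in \cite{GIMV}.

For $p$ away from $1$, we get the optimal order $n+p$ from a two-point
maximum principle. The method goes back to Ishii and Lions \cite{IL}, and
was used for global estimates under Ricci bounds by Andrews and Xiong
\cite{AX}. We localize it by a conformal change of the metric.

Section 2 reduces Theorem \ref{main} to one proposition, which is proved in
Sections 3--5. Corollary \ref{cor-imcf} is proved in Section 6 and
Theorem \ref{sharp} in Section 7.

\section{The proof of Theorem \ref{main}}

Throughout we write
\[
m\doteqdot n-1,\qquad \e\doteqdot p-1,\qquad w\doteqdot|\nabla u|,\qquad
r\doteqdot d(x_0,\cdot),
\]
and $|E|$ denotes the volume of $E$. Recall that $u$ is locally
$C^{1,\alpha}$ \cite{To}, and hence smooth on the open set $\{w>0\}$. We use
the Bochner formula in the following standard form (compare
\cite[Lemma 2.1]{KN}).

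\begin{lemma}\label{bochner}
Let $s$ be a smooth function without critical points on an open set where
$\Ric\ge-mK^2$. Put $\nu=\nabla s/|\nabla s|$, $\sigma=\log|\nabla s|$ and
$H=\dv\nu$, and let $\nabla^\top$ denote the part of the gradient orthogonal
to $\nu$. Then
\begin{equation}\label{eq-bochner}
\dv(\nabla^\top\sigma)-H_\nu\ge\frac{H^2}{m}-mK^2 .
\end{equation}
If $s=u$ solves \eqref{eq-u}, then moreover
\begin{equation}\label{eq-H}
H=w-\e\sigma_\nu .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla_\nu\nu=\nabla^\top\sigma$, and the Ricci identity gives
\[
\dv(\nabla_\nu\nu)=H_\nu+\operatorname{tr}(\nabla\nu\circ\nabla\nu)
+\Ric(\nu,\nu).
\]
The trace is the squared norm of the second fundamental form of the level
set, so it is at least $H^2/m$. Equation \eqref{eq-u} says
$\dv(w^\e\nu)=w^{1+\e}$, which is \eqref{eq-H}.
\end{proof}

The theorem follows from the next proposition, which improves a given
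gradient bound by a definite amount.

\begin{proposition}\label{key}
There is an absolute constant $L_0$ with the following property. Let
$0\le K<1$, $\delta=1-K$ and $L=L_0(m+\e)/m$. Assume that on $B(x_0,L)$ we
have $\Ric\ge-mK^2$, that $u$ solves \eqref{eq-u}, and that $w\le m$. Then
\[
w(x_0)\le m\left(1-\frac\delta8\right).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
Equation \eqref{eq-u} is invariant under scaling of the metric. Thus, if
$W>mK$ and $w\le W$ on a ball $B(x,L_0(m+\e)/W)\subset B(x_0,R)$, the
proposition gives
\begin{equation}\label{improve}
w(x)-mK\le\tfrac78(W-mK).
\end{equation}
We may assume that $S\doteqdot w(x_0)-mK>0$. Put $\theta=9/8$,
$W_j=mK+\theta^jS$ and $r_j=L_0(m+\e)/W_j$.

Suppose that $\sum_{j\ge1}r_j<R$. Since $\frac78\theta<1$, \eqref{improve}
shows that if $w(x_{j-1})\ge W_{j-1}$, then $w(x_j)>W_j$ for some
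$x_j\in B(x_{j-1},r_j)$. Starting from $x_0$, we obtain a sequence in a
compact subset of $B(x_0,R)$ along which $w\to\infty$. This contradicts the
continuity of $w$. Hence
\[
R\le\sum_{j\ge1}r_j\le L_0(m+\e)\int_0^\infty\frac{dt}{mK+\theta^tS}
=\frac{m+\e}{c\,mK}\log\left(1+\frac{mK}{S}\right),
\]
where $c=(\log\theta)/L_0$, and the last expression is read as $(m+\e)/(cS)$
if $K=0$. Solving for $S$ gives the first inequality in \eqref{main-est}.
The second follows from $t/(1-e^{-t})\le1+t$.
\end{proof}

\section{A div-curl estimate}

In this section $D\ge4$ and $\Ric\ge-m$ on $B(x_0,3D)$. We put $B=B(x_0,D)$
and $V=|B|$. We identify $1$-forms with vector fields and write $\|\cdot\|$
for the norm of $L^2(B)$. For $\mu>0$ let
\begin{equation}\label{def-rho}
\rho(\mu)\doteqdot e^{2D}(\mu/V)^{1/(2n)}.
\end{equation}
We first need a Sobolev inequality with the correct dependence on $n$. We
derive it from the Brunn--Minkowski inequality, in the manner of \cite{BK}.

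\begin{lemma}\label{sobolev}
If $E\subset B$, $|E|\le\mu$ and $\varphi\in W^{1,2}_0(B)$, then
\[
\|\varphi\|_{L^2(E)}\le\rho(\mu)\left(\frac1m\|\nabla\varphi\|
+\|\varphi\|\right).
\]
\end{lemma}

\begin{proof}
Let $A_0,A_1$ be compact sets of positive volume, and let $A_t$ be the set of
points $\gamma(t)$, where $\gamma:[0,1]\to M$ is a minimal geodesic from a
point of $A_0$ to a point of $A_1$. If these geodesics have length at most
$d$ and $\Ric\ge-m$ along them, then
\begin{equation}\label{BM}
|A_t|^{1/n}\ge(1-t)e^{-td}|A_0|^{1/n}+te^{-(1-t)d}|A_1|^{1/n}.
\end{equation}
This is the main theorem of \cite{CMS} applied to normalized indicator
functions. Its volume distortion coefficients $v_t$ depend only on the Jacobi
fields along these geodesics, and Bishop's comparison gives
$v_t\ge(\sinh(td)/(t\sinh d))^{n-1}\ge e^{-n(1-t)d}$.

Take for $A_0$ a smooth compact domain in $B$, and take $A_1=\overline B$
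and $d=2D$. Then $A_t$ lies within distance $2Dt$ of $A_0$, so
$|A_t|\le|A_0|+2Dt|\partial A_0|+o(t)$, where $|\partial A_0|$ is the area
of the boundary. Comparing the terms of first order in \eqref{BM} and using
$1+2D\le e^{2D}$, we get
\[
V^{1/n}|A_0|^{1-1/n}\le e^{4D}\left(\tfrac1n|\partial A_0|+|A_0|\right).
\]
By the coarea formula,
$V^{1/n}\|F\|_{L^{n/(n-1)}}\le e^{4D}(\frac1n\|\nabla F\|_{L^1}+\|F\|_{L^1})$
for $F\in W^{1,1}_0(B)$. With $F=\varphi^2$, H\"older's inequality gives
\[
\int_E\varphi^2\le\mu^{1/n}\|\varphi^2\|_{L^{n/(n-1)}}
\le\rho(\mu)^2\left(\tfrac2n\|\varphi\|\,\|\nabla\varphi\|
+\|\varphi\|^2\right),
\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{divcurl}
Let $E\subset B(x_0,D/2)$ satisfy $|E|\le\mu$, where
$\rho\doteqdot\rho(\mu)\le1$. Let $\alpha$ be a Lipschitz $1$-form with
$|\alpha|\le1$ and $Y$ a Lipschitz vector field, both vanishing outside $E$.
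Then
\[
\left|\int\ip\alpha Y\right|\le11\sqrt\rho\left[
\left(\|\alpha\|+\frac{\|d\alpha\|}{m}\right)\|Y\|
+\frac{\|\dv Y\|_{L^1}}{m}\right].
\]
\end{proposition}

\begin{proof}
Let $f\in W_0^{1,2}(B)$ be the solution of
\begin{equation}\label{def-f}
\int\ip{\nabla f}{\nabla\varphi}+m^2\int f\varphi
=\int\ip\alpha{\nabla\varphi}
\qquad\text{for all }\varphi\in W^{1,2}_0(B).
\end{equation}
Then $f\in W^{2,2}_{\rm loc}(B)$. Taking $\varphi=f$ shows that
$\|\nabla f\|$ and $m\|f\|$ are at most $\|\alpha\|$. So the form
$\beta=\alpha-df$ satisfies
\[
d\beta=d\alpha,\qquad \|\beta\|\le2\|\alpha\|,\qquad
\|\dv\beta\|=m^2\|f\|\le m\|\alpha\|.
\]
Let $\zeta=\min\{1,(D/2+1-r)_+\}$. For compactly supported $1$-forms $\omega$
of class $W^{1,2}$ we have the Bochner identity
\[
\|\nabla\omega\|^2=\|d\omega\|^2+\|\dv\omega\|^2-\int\Ric(\omega,\omega).
\]
With $\omega=\zeta\beta$ it gives
\[
\|\nabla(\zeta\beta)\|\le\|d\alpha\|+\|\dv\beta\|+(2+\sqrt m)\|\beta\|
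\le\|d\alpha\|+7m\|\alpha\|.
\]
Applying Lemma \ref{sobolev} to $|\zeta\beta|$ (with Kato's inequality) and
to $f$, we find
\begin{equation}\label{small}
\|\beta\|_{L^2(E)}\le\rho\left(\frac{\|d\alpha\|}{m}+9\|\alpha\|\right),
\qquad \|f\|_{L^2(E)}\le\frac{2\rho}{m}\|\alpha\|.
\end{equation}

Since $\dv Y$ is controlled only in $L^1$, we truncate $f$, as is customary
for equations with $L^1$ data (cf.\ \cite{BM}). Let $N=\sqrt\rho/m$,
$f_1=\max\{-N,\min\{f,N\}\}$ and $f_2=f-f_1$. Take $\varphi=f_2$ in
\eqref{def-f}. As $ff_2\ge0$, we get
$\|\nabla f_2\|^2\le\int\ip\alpha{\nabla f_2}$. Hence, by $|\alpha|\le1$ and
\eqref{small},
\begin{equation}\label{tail}
\|\nabla f_2\|\le|E\cap\{|f|>N\}|^{1/2}\le N^{-1}\|f\|_{L^2(E)}
\le2\sqrt\rho\,\|\alpha\|.
\end{equation}
Finally,
\[
\int\ip\alpha Y=\int_E\ip\beta Y+\int\ip{\nabla f_2}Y-\int f_1\dv Y,
\]
and we bound the three terms by \eqref{small}, \eqref{tail} and $|f_1|\le N$.
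\end{proof}

\section{The case $1<p\le3/2$}

We prove Proposition \ref{key} for $0<\e\le1/2$. Let $\lambda\in(0,1/128]$
be a small absolute constant, to be fixed below, and assume $L_0\ge3/\lambda$.
Then Section 3 applies with $D=1/\lambda$. The letter $C$ denotes absolute
constants, which in particular do not depend on $\lambda$.

Put $z=w/m\in[0,1]$ and
\[
\xi\doteqdot-\frac1\delta\int_z^1t^{1-\e}\,dt,\qquad
G\doteqdot\xi+\frac14-\lambda r .
\]
These functions are continuous, and
\begin{equation}\label{xi-z}
\tfrac12(1-z)\le-\delta\xi\le1-z .
\end{equation}
It therefore suffices to show that $G(x_0)\le1/8$. Note that $G\le1/4$, and
that $\{G\ge0\}$ is a compact subset of $B(x_0,D/2)$ on which
$z\ge1-\delta/2\ge1/2$. Near this set, $u$ and $\xi$ are smooth and $G$ is
Lipschitz. All the computations below take place on $\{G\ge0\}$. There we
let $\nu=\nabla u/w$ and define
\[
A=\operatorname{id}+(\e-1)\nu\otimes\nu,\qquad a=z^{\e-1}A,\qquad
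X=z^\e\nu,\qquad b=p-\frac{2\e}{m}.
\]
Then $A\le a\le2\operatorname{id}$, $|X|\le1$ and $\frac12\le b\le\frac32$.
By \eqref{eq-u}, $\dv X=mz^p\in[0,m]$. We write $|Z|_a^2=\ip{aZ}Z$.

\begin{lemma}\label{energy}
On $\{G\ge0\}$ we have
\begin{equation}\label{subsol}
\Theta\doteqdot\dv(a\nabla\xi)-bm\ip X{\nabla\xi}\ge\frac m8 .
\end{equation}
If $\varphi$ is continuous, piecewise $C^1$, nondecreasing and zero on
$(-\infty,0]$, and $\Phi(t)=\int_0^t\varphi$, then
\begin{equation}\label{cacc}
\int\varphi(G)\Theta+\frac12\int\varphi'(G)|\nabla G|_a^2
\le\int\left(\lambda^2\varphi'(G)+2m\lambda\varphi(G)+2m^2\Phi(G)\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\log w$. By \eqref{eq-H},
$H_\nu+\e(\sigma_\nu)_\nu=w\sigma_\nu$. Hence Lemma \ref{bochner} gives
\begin{align*}
\dv(A\nabla\sigma)
&=\dv(\nabla^\top\sigma)+\e(\sigma_\nu)_\nu+\e H\sigma_\nu\\
&\ge pw\sigma_\nu-\e^2\sigma_\nu^2+\frac{(w-\e\sigma_\nu)^2}{m}-mK^2\\
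&\ge bw\sigma_\nu-\e^2\sigma_\nu^2+m(z^2-K^2).
\end{align*}
Since $\nabla z=z\nabla\sigma$ and
$\ip{A\nabla\sigma}{\nabla\sigma}\ge\e\sigma_\nu^2\ge\e^2\sigma_\nu^2$, it
follows that
\[
\delta\Theta=\dv(A\nabla z)-bmzz_\nu\ge mz(z^2-K^2).
\]
Now $z\ge1/2$ and $z-K\ge\delta/2$ give \eqref{subsol}.

Multiply the definition of $\Theta$ by $\varphi(G)$, and integrate by parts
using $\nabla\xi=\nabla G+\lambda\nabla r$:
\[
\int\varphi(G)\Theta+\int\varphi'(G)\ip{a\nabla\xi}{\nabla G}
=bm\int\Phi(G)\dv X-bm\lambda\int\varphi(G)\ip X{\nabla r}.
\]
As $\ip{a\nabla\xi}{\nabla G}\ge\frac12|\nabla G|_a^2-\lambda^2$, we obtain
\eqref{cacc}.
\end{proof}

As in \cite{WZ}, we begin with an $L^q$ estimate for large $q$.

\begin{lemma}\label{start}
Let $\mu_0=|\{G>1/16\}|$. Then
\[
\rho(\mu_0)\le\rho_0\doteqdot e^{2/\lambda}\,2^{-1/(2048\lambda^2)}.
\]
\end{lemma}

\begin{proof}
Take $\varphi(t)=t_+^q$ with $q=m/(1024\lambda^2)\ge16m$. Since $G\le1/4$,
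we have $\Phi(G)\le\varphi(G)/(4q)$. So each of the last two terms of the
integrand on the right of \eqref{cacc} is at most $m\varphi(G)/32$. By
\eqref{subsol} and H\"older's inequality,
\[
\frac m{16}\int G_+^q\le\lambda^2q\int G_+^{q-1}
\le\frac m{1024}V^{1/q}\left(\int G_+^q\right)^{1-1/q}.
\]
Thus $\int G_+^q\le64^{-q}V$, and $\mu_0\le4^{-q}V$. The claim follows from
\eqref{def-rho} and $m/n\ge1/2$.
\end{proof}

The number $\rho_0$ depends only on $\lambda$ and tends to $0$ with
$\lambda$. We next show that the volume of $\{G>k\}$ is halved by a very
small increase of $k$.

\begin{lemma}\label{gap}
The following holds if $\lambda$ is smaller than an absolute constant. Let
$k,h>0$ and $0<\mu\le\mu_0$ satisfy
\begin{equation}\label{gap-hyp}
|\{G>k\}|\le\mu,\qquad|\{G\ge k+h\}|\ge\frac\mu2,\qquad
\int(G-k)_+\le2h\mu .
\end{equation}
Then $mh\le C\rho(\mu)^{1/4}$.
\end{lemma}

\begin{proof}
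Put $T=1+1/(mh)$ and $E=\{G>k\}$. Apply \eqref{cacc} with
$\varphi(t)=\min\{1,(t-k)_+/h\}$. By \eqref{gap-hyp}, the right side is at
most $(h^{-1}+2m+4m^2h)\mu\le4m^2hT^2\mu$. Since $\Theta\ge0$,
$|\nabla\xi|_a^2\le2|\nabla G|_a^2+4\lambda^2$ and $mhT\ge1$, we obtain
\begin{equation}\label{strip}
\begin{split}
\int_{\{G\ge k+h/2\}}\Theta&\le Cm^2hT^2\mu,\\
\int_{\{k<G<k+h\}}\left(|\nabla G|_a^2+|\nabla\xi|_a^2\right)
&\le Cm^2h^2T^2\mu .
\end{split}
\end{equation}
Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on
$(-\infty,k+h/2]$, $\chi=1$ on $[k+h,\infty)$, $\chi'\le C/h$ and
$|\chi''|\le C/h^2$. Below, $\chi$ and its derivatives are evaluated at $G$.
Let
\[
\alpha=\frac1m\,\chi\,du=\chi z\nu .
\]
Then $|\alpha|\le1$. Moreover $d\alpha=m^{-1}\chi'\,dG\wedge du$ contains no
normal derivative of $G$, so
$|d\alpha|\le\chi'|\nabla^\top G|\le\chi'|\nabla G|_a$. By \eqref{strip},
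\begin{equation}\label{alpha}
\|\alpha\|+\frac{\|d\alpha\|}{m}\le CT\sqrt\mu .
\end{equation}
We claim that there is a Lipschitz vector field $Y$, vanishing outside $E$,
with
\begin{equation}\label{Y}
\|Y\|\le CT\sqrt\mu,\qquad\|\dv Y\|_{L^1}\le CmT^2\mu,\qquad
\int\ip\alpha Y\ge\frac\mu{32}.
\end{equation}
We will use that $\int\chi^2z^p\ge\mu/8$, which follows from $z^p\ge1/4$ and
\eqref{gap-hyp}.

Suppose first that $\e\le mh$. Take
\[
Y=b\chi X-\frac1m\chi'\,a\nabla\xi .
\]
The terms containing $\ip X{\nabla\xi}$ cancel in the divergence, and
\[
\dv Y=b\chi\dv X-b\lambda\chi'\ip X{\nabla r}-\frac1m\chi'\Theta
-\frac1m\chi''\ip{a\nabla\xi}{\nabla G}.
\]
The first two bounds in \eqref{Y} now follow from \eqref{strip} and
$1/h\le mT$. Next,
$\ip\alpha Y=b\chi^2z^p-\frac\e m\chi\chi'\ip X{\nabla\xi}$, and
$\int\chi\chi'\ip X{\nabla G}=-\frac m2\int\chi^2z^p$. Hence
\[
\int\ip\alpha Y=\left(b+\frac\e2\right)\int\chi^2z^p
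-\frac{\e\lambda}m\int\chi\chi'\ip X{\nabla r}
\ge\frac\mu{16}-C\lambda\mu,
\]
which is at least $\mu/32$ for small $\lambda$.

Suppose next that $\e>mh$. Take $Y=\chi X$. Then $\|Y\|\le\sqrt\mu$ and
$\int\ip\alpha Y\ge\mu/8$. Also
$|G_\nu|\le\e^{-1/2}|\nabla G|_a\le T^{1/2}|\nabla G|_a$, so
\[
|\dv Y|\le m\chi+T^{1/2}\chi'|\nabla G|_a .
\]
By \eqref{strip} and the Cauchy--Schwarz inequality,
$\|\dv Y\|_{L^1}\le CmT^{3/2}\mu$. This proves the claim.

For small $\lambda$ we have $\rho(\mu)\le\rho_0\le1$, and
Proposition \ref{divcurl} together with \eqref{alpha} and \eqref{Y} yields
$1\le C\rho(\mu)^{1/2}T^2$. If $\rho_0$ is small enough, this forces
$T\ge2$. Then $T\le2/(mh)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $p\le3/2$]
If $\mu_0=0$, then $G\le1/16$ and we are done. Otherwise, for $j\ge0$ put
\[
\mu_j=2^{-j}\mu_0,\qquad
k_j=\min\big\{k\ge\tfrac1{16}:|\{G>k\}|\le\mu_j\big\},\qquad
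h_j=k_{j+1}-k_j .
\]
The minimum exists because $|\{G>k\}|$ is right continuous in $k$. We have
$k_0=1/16$. Since $G$ is continuous, $k_j\nearrow\max G$, and so $h_j\to0$.

Fix $j$ with $h_j>0$, and choose $i\ge j$ with $h_i=\max_{l\ge j}h_l$. Then
\[
\int(G-k_i)_+=\sum_{l\ge i}\int_{k_l}^{k_{l+1}}|\{G>k\}|\,dk
\le\sum_{l\ge i}h_l\mu_l\le2h_i\mu_i .
\]
Also $|\{G>k\}|>\mu_i/2$ for $k_i\le k<k_{i+1}$, so
$|\{G\ge k_{i+1}\}|\ge\mu_i/2$. Thus Lemma \ref{gap} applies to
$k_i,h_i,\mu_i$, and
\[
h_j\le h_i\le\frac Cm\rho(\mu_i)^{1/4}\le\frac Cm\rho_0^{1/4}\,2^{-j/(8n)} .
\]
Since $\sum_j2^{-j/(8n)}\le Cm$, we conclude that
$\max G\le\frac1{16}+C\rho_0^{1/4}$. We now fix $\lambda$ so small that this
is at most $1/8$. Then $\xi(x_0)\le-1/8$, and \eqref{xi-z} gives
$z(x_0)\le1-\delta/8$.
\end{proof}

\section{The case $p\ge3/2$}

We now prove Proposition \ref{key} for $\e\ge1/2$. In this section
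\[
\lambda\doteqdot\frac{m}{1000(m+\e)},\qquad\eta\doteqdot\delta\lambda,
\]
so that $\eta$ and $\e\eta/m$ are both at most $\delta/1000$. We assume
$L_0\ge9000$, that is, $L\ge9/\lambda$.

By doubling a slightly larger smooth domain, we may replace $M$ with a closed
connected manifold containing the same ball $B(x_0,8/\lambda)$. The
restriction of $u$ to $B(x_0,4/\lambda)$ is $m$-Lipschitz for the distance of
$M$. We extend it to an $m$-Lipschitz function on $M$, still called $u$.

The function $\varrho_0=\min\{\sqrt{1+r^2},6/\lambda\}$ is $1$-Lipschitz, and
the Laplacian comparison theorem gives $\Delta\varrho_0\le3m$ on $M$ in the
sense of distributions. Running the heat flow of $M$ for a short time, we
obtain a smooth function $\varrho>0$ with $|\varrho-\varrho_0|\le1$,
$|\nabla\varrho|\le2$ and $\Delta\varrho\le3m$. Define
\[
\phi=-\frac\delta4+\frac\eta2\varrho,\qquad\psi=me^\phi,\qquad
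\tilde g=\psi^2g,
\]
and let $\tilde d$ be the distance of $\tilde g$. Derivatives, norms and mean
curvatures continue to refer to $g$. We have
\begin{equation}\label{phi}
\begin{gathered}
\phi\ge-\tfrac\delta4,\qquad\phi(x_0)\le\eta-\tfrac\delta4,\qquad
|\nabla\phi|\le\eta,\qquad\Delta\phi\le2m\eta,\\
\{\phi\le0\}\subset B(x_0,1/\lambda)\subset\{\phi\le\tfrac13\}.
\end{gathered}
\end{equation}
Choose a smooth function $\kappa:[0,\infty)\to[0,2\eta/m]$ which equals
$2\eta/m$ on $[0,16m]$ and vanishes on $[17m,\infty)$. Define $\omega$ by
$\omega(0)=0$ and $\omega'(s)=\exp\int_s^\infty\kappa$. Then
$1\le\omega'\le e^{34\eta}$ and $\omega''=-\kappa\omega'$.

\begin{lemma}\label{twopoint}
For all $x,y\in M$ we have $u(y)-u(x)\le\omega(\tilde d(x,y))$.
\end{lemma}

\begin{proof}
Suppose that $u(y)-u(x)-\omega(\tilde d(x,y))$ has a positive maximum at
$(x,y)$. Then $\tilde l\doteqdot\tilde d(x,y)>0$. Let $\gamma:[0,l]\to M$ be
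a minimal $\tilde g$-geodesic from $x$ to $y$, parametrized by $g$-arclength.
For functions on $M$, a prime denotes the derivative along $\gamma$. Put
\[
z_x=\omega'(\tilde l)e^{\phi(x)},\qquad z_y=\omega'(\tilde l)e^{\phi(y)}.
\]

We first examine the endpoints. Moving either one inward along $\gamma$ and
using that $u$ is $m$-Lipschitz, we get $z_x,z_y\le1$. Hence
$\phi(x),\phi(y)\le0$ and
\begin{equation}\label{zxy}
1-\tfrac\delta4\le z_x,\,z_y\le1 .
\end{equation}
By \eqref{phi}, $x$ and $y$ lie in $B(x_0,1/\lambda)$. Comparing $\gamma$
with a path through $x_0$ gives $l\le2e^{1/3+1/4}/\lambda<4/\lambda$. So
$\gamma$ lies in $B(x_0,3/\lambda)$, where the curvature bound and
\eqref{eq-u} hold. The first variation at the endpoints gives
\[
\nabla u(x)=mz_x\gamma'(0),\qquad\nabla u(y)=mz_y\gamma'(l).
\]
In particular $u$ is smooth near $x$ and $y$. Let $\sigma$, $\nu$ and $H$ be
as in Lemma \ref{bochner} for $s=u$. Since
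$\nabla_{\gamma'}\gamma'\perp\gamma'$, we have $u''=w\sigma_\nu$ at both
endpoints. The functions
\[
-u(\gamma(t))-\omega\Big(\int_t^l\psi\circ\gamma\Big),\qquad
u(\gamma(t))-\omega\Big(\int_0^t\psi\circ\gamma\Big)
\]
attain their maxima at $t=0$ and $t=l$ respectively, with vanishing first
derivative. Their second derivatives there are nonpositive, which means
\[
\sigma_\nu(x)\ge\phi'(0)+\kappa(\tilde l)\psi(x),\qquad
\sigma_\nu(y)\le\phi'(l)-\kappa(\tilde l)\psi(y).
\]
Using \eqref{eq-H} and $|1-\e|\le\e$, we obtain
\begin{equation}\label{ends}
\begin{split}
H(x)+\phi'(0)&\le mz_x+\e\big(\eta-\kappa(\tilde l)\psi(x)\big),\\
H(y)+\phi'(l)&\ge mz_y-\e\big(\eta-\kappa(\tilde l)\psi(y)\big).
\end{split}
\end{equation}

Next we compare the two level sets along $\gamma$, in the spirit of Frankel
\cite{Fr}. Let $F_-=\{u\le u(x)\}$ and $F_+=\{u\ge u(y)\}$. Since $(x,y)$ is
a maximum point and $\omega$ is increasing, $\tilde d(F_-,F_+)=\tilde l$. Put
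$s_-=\tilde d(F_-,\cdot)$ and $s_+=-\tilde d(F_+,\cdot)$. The sets $F_-$ and
$F_+$ are smooth domains near $x$ and $y$, and $\gamma$ minimizes the
distance between them. So interior points of $\gamma$ are not cut points of
either set, and $s_\pm$ are smooth near $\gamma((0,l))$. There
$|\nabla s_\pm|=\psi$, and $\nabla s_\pm=\psi\gamma'$ along $\gamma$.

Let $H_\pm(t)=\dv(\nabla s_\pm/\psi)(\gamma(t))$ be the mean curvatures of
their level sets, and put
\[
Q_\pm=\frac{H_\pm+\phi'}{m}.
\]
The function $H_-$ extends smoothly to $t=0$ with value $H(x)$, and $H_+$
extends smoothly to $t=l$ with value $H(y)$. Since $s_--s_+\ge\tilde l$ with
equality on $\gamma$, the Hessian of $s_--s_+$ is nonnegative on
$\gamma((0,l))$. Taking its trace over $\gamma'^\perp$ gives
\begin{equation}\label{order}
Q_-\ge Q_+\quad\text{on }(0,l).
\end{equation}
Now apply Lemma \ref{bochner} to $s_\pm$. Along $\gamma$ we have
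$\dv(\nabla^\top\phi)=\Delta\phi-\phi''-H_\pm\phi'$, so
\[
(H_\pm+\phi')'\le\Delta\phi-H_\pm\phi'-\frac{H_\pm^2}{m}+mK^2 .
\]
The term $\phi''$, which we cannot estimate, has been absorbed into the left
side. Substituting $H_\pm=mQ_\pm-\phi'$ and using \eqref{phi}, we find
\[
Q_\pm'\le K^2-Q_\pm^2+2\eta+\eta|Q_\pm|+\eta^2 .
\]
Let $I=[1-\delta/2,1+\delta/4]$. As $K=1-\delta$, it follows that
\begin{equation}\label{riccati}
Q_\pm'\le-\frac\delta4+5\eta\le-\frac\delta8
\qquad\text{wherever }Q_\pm\in I .
\end{equation}

We claim that there is an affine function $P:[0,l]\to I$ with
\[
P'>-\frac\delta8,\qquad Q_-(0)\le P(0),\qquad Q_+(l)\ge P(l).
\]
If $l\ge8$, take $P(0)=1+\delta/4$ and $P(l)=1-\delta/2$. The conditions
follow from \eqref{zxy}, \eqref{ends} and $\e\eta/m\le\delta/4$. If $l<8$,
then $-1/4\le\phi\le8\eta$ on $\gamma$, so $m/2\le\psi\le2m$ there. Hence
$\tilde l\le16m$, and $\kappa(\tilde l)\psi\ge\eta$ at both endpoints. By
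\eqref{ends} we may take $P(0)=z_x$ and $P(l)=z_y$; the slope is at least
$-\eta$ because $z_y\ge z_xe^{-\eta l}\ge z_x-\eta l$.

By \eqref{riccati}, $Q_\pm-P$ has negative derivative at each of its zeros.
Therefore $Q_-<P<Q_+$ on $(0,l)$, contradicting \eqref{order}.
\end{proof}

Taking $x=x_0$ and letting $y\to x_0$ in Lemma \ref{twopoint}, we obtain
\[
w(x_0)\le\omega'(0)\psi(x_0)\le me^{35\eta-\delta/4}\le me^{-\delta/5}
\le m\left(1-\frac\delta8\right).
\]
This completes the proof of Proposition \ref{key}, and hence of
Theorem \ref{main}.

\section{$1/H$-flow}

Following \cite{HI}, a locally Lipschitz function $u$ on an open set $\Omega$
is a weak solution of \eqref{imcf} if
\[
\int_{\operatorname{supp}\varphi}|\nabla u|\le
\int_{\operatorname{supp}\varphi}
\big(|\nabla(u+\varphi)|+\varphi|\nabla u|\big)
\]
for every Lipschitz $\varphi$ with compact support in $\Omega$. Answering a
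question in \cite{BMRSX}, Chen and Lien \cite[Corollary 1.4]{CL} proved the
following: {\it for every weak solution $u$ on $\Omega$ and every domain
$\Omega'\Subset\Omega$, there are positive $p$-harmonic functions $v_p$ near
$\overline{\Omega'}$ such that $-(p-1)\log v_p\to u$ uniformly on
$\overline{\Omega'}$ as $p\searrow1$.} We use this result only in the present
section.

\begin{proof}[Proof of Corollary \ref{cor-imcf}]
Fix $x\in B(x_0,R)$ and $0<s<R'<R-r(x)$, and approximate $u$ on $B(x,R')$ as
above. By Theorem \ref{main}, the gradients of the approximating functions
are at most $\Psi_c(n,p,K,R'-s)$ on $B(x,s)$. Letting $p\to1$, we see that
$u$ is Lipschitz near $x$ with constant $\Psi_c(n,1,K,R'-s)$. Now let
$s\to0$ and $R'\to R-r(x)$. This proves the estimate at every point where $u$
is differentiable.
\end{proof}

For example, let $u$ be any weak solution, proper or not, on an end of $M$.
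If the negative part of the Ricci curvature tends to zero at infinity, then
so does $|\nabla u|$, as one sees by applying the corollary on the balls
$B(x,r(x)/2)$. Similarly, if $\Ric\ge-(n-1)k^2/r^2$ for a constant $k\ge0$,
then $|\nabla u|\le C(n-1)(1+k)/r$ for large $r$, with $C$ absolute. In
\cite[Theorem 1.2]{KN}, the decay of $|\nabla u|$ was obtained under
asymptotically nonnegative sectional curvature.

\section{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(i)}]
By scaling we may assume $K\in\{0,1\}$. Put $\tau=m/\e$, so that
$m/(m+\e)=\tau/(1+\tau)$.

Suppose that $\tau\le4$. Write the metric as $dt^2+e^{-2Kt}|dx|^2$, and
choose $x_0$ with $t(x_0)=R$. If $K=0$, take $v=t$; then
$w(x_0)=\e/R\ge(m+\e)/(5R)$. If $K=1$, take $v=e^{\tau t}-1$, which is
$p$-harmonic and is positive for $t>0$. Then
$w(x_0)=m/(1-e^{-\tau R})\ge\Psi_5$, because $\tau\le5\tau/(1+\tau)$.

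Suppose that $\tau>4$. Let $s$ be the distance from a point of
$\partial B(x_0,R)$. If $K=0$, take $v=s^{1-\tau}$; then
$w(x_0)=(m-\e)/R\ge(m+\e)/(5R)$. If $K=1$, take
$v=\int_s^\infty\sinh^{-\tau}t\,dt$. We have
\[
-\frac d{dt}\left[(1-e^{-4t})\sinh^{-\tau}t\right]
=\left[\tau(1+e^{-2t})^2-4e^{-4t}\right]\sinh^{-\tau}t
\ge\tau\sinh^{-\tau}t .
\]
Hence $\tau v(x_0)\le(1-e^{-4R})\sinh^{-\tau}R$. It follows that
$w(x_0)\ge m/(1-e^{-4R})\ge\Psi_5$, because $4\le5\tau/(1+\tau)$.
\end{proof}

The solutions $u=m\log s$ and $u=m\log\sinh(Ks)$ of \eqref{imcf} show that
Corollary \ref{cor-imcf} is optimal in the same sense.

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(ii)}]
Let $n\ge4$ and $a=\frac12(4n)^{-2/3}$, and fix $0<t_0<a/16$. Let $f$ be a
smooth concave function on $[t_0,\infty)$ with $f(t)=t-t_0$ near $t_0$ and
$f(t)=2t/3$ for $t\ge4t_0$. Then $dt^2+f(t)^2g_{S^{n-1}}$ is a complete
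smooth metric on $\R^n$ with nonnegative sectional curvature, and it is a
cone for $t\ge4t_0$.

Fix $\theta_0\in S^{n-1}$, and let $y_0=(a,\theta_0)$ and
$x_0=(1,-\theta_0)$. The cone angle between these points is $2\pi/3$. So a
path joining them inside $\{t\ge4t_0\}$ has length at least
$\sqrt{1+a+a^2}$. Any other path joining them has length at least $1+a-8t_0$.
Hence $d(x_0,y_0)>R\doteqdot1+a/2$, and the minimal Green's function $v$ with
pole $y_0$ is positive and harmonic on $B(x_0,R)$.

On $\{t\ge2a\}$, $v$ is harmonic and bounded by a multiple of $t^{2-n}$.
Separation of variables gives
\[
v(t,\theta)=\sum_{k\ge0}\left(\frac{2a}t\right)^{n-2+\alpha_k}Y_k(\theta).
\]
Here $Y_k$ is the projection of $v(2a,\cdot)$ onto the spherical harmonics of
degree $k$, and $\alpha_k\ge0$ solves
$\alpha_k(\alpha_k+n-2)=\frac94k(k+n-2)$. In particular
$\frac32k\le\alpha_k\le\frac94k$. The kernel of the projection, with respect
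to the normalized measure on the sphere, is bounded in absolute value by the
dimension of its range, which is at most $n^k$. Since $v>0$, it follows that
$|Y_k|\le n^kY_0$. By the choice of $a$, we get
$(2a)^{\alpha_k}|Y_k|\le4^{-k}Y_0$. Therefore, at $x_0$,
\begin{align*}
-\partial_t\log v
&=n-2+\frac{\sum_{k\ge1}\alpha_k(2a)^{\alpha_k}Y_k}
{\sum_{k\ge0}(2a)^{\alpha_k}Y_k}\\
&\ge n-2-\frac{\frac94\sum_{k\ge1}k4^{-k}}{1-\sum_{k\ge1}4^{-k}}
=n-\frac72 .
\end{align*}
Thus $R\,|\nabla\log v|(x_0)\ge(n-\frac72)(1+4^{-5/3}n^{-2/3})$. Since
$4^{-5/3}>1/20$, this is at least $n+n^{1/3}/20$ for large $n$.
\end{proof}

\end{document}
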